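# Convergent Finite Temperature Bootstrap for Holographic CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in holographic CFTs on $S^1\times\mathbb R^{d-1}$ every thermal double-twist coefficient $a_{n,J}$ is given by an explicit convergent series. The series is linear in the multi-trace energy-momentum data, and its weights do not depend on the bulk geometry. It also fixes $a_{0,0}$ and the rest of the zero Matsubara mode, which have so far required a separate bulk computation. The derivation combines $(i)$ the KMS condition, $(ii)$ convergence of the energy-momentum sector of the OPE, and $(iii)$ analyticity and decay in real time. We prove $(ii)$ and $(iii)$ for a minimally coupled scalar of any dimension above the unitarity bound, on any stable planar AdS black brane with analytic metric. We also determine all flat directions of the KMS condition at fixed discontinuity and finite spin cutoff.

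## 1 Introduction and summary

### 1.1 The need for a complete reconstruction

The thermal bootstrap uses the Kubo–Martin–Schwinger (KMS) condition to constrain thermal one-point functions [1,2]. Holographic CFTs pose a sharp version of this problem. At large central charge a scalar two-point function contains two families of operators. The data of the multi-trace energy-momentum operators $[T^k]_J$ follow from a near-boundary recursion [3]. The data $a_{n,J}$ of the double-twist operators $[\phi\phi]_{n,J}$ depend on the whole geometry [4]. The question is whether the bootstrap can produce the second set from the first.

Niarchos, Papageorgakis, Stratoudakis and Woolley [5] approached this question with dispersion relations and neural networks. They expected the solution at fixed discontinuity to be unique up to two constants, and they selected a solution with a conjectural stability criterion. For $d=4$ and $\Delta_\phi=3/2$ they obtained preliminary estimates of one combination, $a_{1,0}+3a_{0,2}=10.09\pm0.37$ or $9.37\pm0.44$.

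Burić, Gusev and Parnachev [6,7] resummed a divergent image sum by the Padé–Borel method and found $7.68639\ldots$ for the same combination. Spin-resolved values were later obtained in two ways. Ref. [8] integrates the numerically computed bulk response function. Ref. [9] extends the image sum to $\vec x\neq0$, where it misses a function of $|\vec x|$, and supplies that function by solving the zero-frequency bulk wave equation. In the thermal Polyakov bootstrap [10–12] the same ambiguity is a remainder that must be fixed separately. Integer $\Delta_\phi$ was treated at $\vec x=0$, with approximate data, in [13].

Two gaps therefore remain. Infinitely many double-twist data still come from the bulk, and the resummations that give the others are justified numerically. This paper closes both gaps.

### 1.2 The strategy

We proceed in three steps.

1. We expand the correlator in powers of $|\vec x|^2$. Each coefficient satisfies a one-dimensional KMS condition.
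2. We derive sum rules that express the double-twist data as integrals of the real-time commutator. At short times the commutator contains only the energy-momentum sector.
3. We extend the short-time series to all times with a conformal map and integrate term by term.

Several ingredients are known. The sum rules are a moment form of the dispersion relation in the $\tau$-plane of Barrat et al. [10], who also use late-time clustering as an axiom [13]. The absence of double-twist operators from the commutator is standard, see e.g. [14]. The continuation of the OPE from short to long times was used at fixed spatial momentum in [15] to extract quasinormal modes. Resummation by conformal mapping is classical [16].

### 1.3 The challenge of real time

Step 3 needs the commutator to have a convergent expansion at $t=0$, to be analytic in a sector around $t>0$, and to decay there. The finite radius of convergence has been inferred from large-order coefficients [17]. Exact WKB methods give a Borel reconstruction at timelike momenta in a wedge of complex frequencies [18], a regime that excludes the zero Matsubara mode. To our knowledge, the position-space statements we need have not been proved.

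The difficulty is that quasinormal modes approach the real axis at large spatial momentum, so estimates at fixed real momentum cannot simply be integrated. We rotate the momentum contour away from the light cone and prove uniform bounds along the rotated contour.

### 1.4 Key results

**Convergent reconstruction.** Every $a_{n,J}$ follows from the series (3.7). Keeping the operators $[T^k]_J$ with $k\le N$ leaves an error that is exponentially small in a positive power of $N$ (Theorem 3).

**The zero mode.** The term missed by image sums is the time integral of the commutator. It is fixed by the energy-momentum data like every other term.

**Analytic structure.** The energy-momentum sector converges near the origin (Theorem 1). Each spatial Taylor coefficient of the correlator continues through the real-time axis and decays exponentially (Theorem 2). Integer $\Delta_\phi$ is included.

**Flat directions.** At spin cutoff $J_*$ the KMS equation of [5] has exactly $J_*/2+1$ flat directions (Proposition 1). The uniqueness expected there fails for $J_*\ge4$.

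All results are analytic. We report no new numerical values.

### 1.5 Plan of the paper

Section 2 fixes notation and finds the flat directions. Section 3 derives the sum rules and the series from two hypotheses, and Section 4 tests the sum rules on solvable correlators. Section 5 states the holographic theorems, and Section 6 writes out two cases. Section 7 lists open problems. The appendices prove Theorems 1 and 2.

## 2 Thermal blocks, KMS and flat directions

### 2.1 Block expansions

We set $\beta=1$ and take $d\ge3$ and $\Delta_\phi>\nu:=(d-2)/2$. Write $x=(\tau,\vec x)$, $r=|x|$ and $\xi=\tau/r$. The correlator $g=\langle\phi(x)\phi(0)\rangle_\beta$ is even in $\tau$ and obeys

$$g(\tau,\vec x)=g(1-\tau,\vec x).\tag{2.1}$$

For the holographic spectrum, $g=g_T+g_{\phi\phi}$ with

$$g_T=\sum_{k\ge0}\sum_{J\le2k}\big(a^{(k)}_J+a'^{(k)}_J\log r^2\big)\,r^{dk-2\Delta_\phi}C_J^{(\nu)}(\xi),\qquad g_{\phi\phi}=\sum_{n,J}a_{n,J}\,r^{2n+J}C^{(\nu)}_J(\xi).\tag{2.2}$$

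All spins are even, and $a_0^{(0)}=1$.

We call $(k,J)$ *degenerate* if $dk-2\Delta_\phi=2n+J$ for an integer $n\ge0$. For even $d$ this requires integer $\Delta_\phi$. Logarithms occur only for degenerate pairs. For such a pair only $a^{(k)}_J+a_{n,J}$ is defined, so we set $a_J^{(k)}=0$ and let $a_{n,J}$ denote the sum. The *energy-momentum data* are the numbers $a_J^{(k)}$ and $a'^{(k)}_J$.

### 2.2 Expansion in the spatial separation

Define $u_j$, for $0<\tau<1$, and $D_{j,m}$ by

$$g=\sum_{j\ge0}u_j(\tau)\,|\vec x|^{2j},\qquad g_{\phi\phi}=\sum_{j,m\ge0}D_{j,m}\,|\vec x|^{2j}\tau^{2m}.\tag{2.3}$$

Then $u_j(\tau)=u_j(1-\tau)$. Gegenbauer orthogonality recovers the spin-resolved data as finite sums,

$$a_{n,J}=\sum_{j+m=n+J/2}D_{j,m}\,\frac{\int_{-1}^1d\xi\,(1-\xi^2)^{j+\nu-1/2}\,\xi^{2m}\,C_J^{(\nu)}(\xi)}{\int_{-1}^1d\xi\,(1-\xi^2)^{\nu-1/2}\,C_J^{(\nu)}(\xi)^2}.\tag{2.4}$$

At small $\tau$, with $b_{j,k}:=dk-2\Delta_\phi-2j$,

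$$u_j(\tau)=\sum_k\big(\Lambda_{j,k}+\Lambda'_{j,k}\log\tau\big)\tau^{b_{j,k}}+\sum_mD_{j,m}\tau^{2m}.\tag{2.5}$$

The coefficients $\Lambda,\Lambda'$ are finite combinations of energy-momentum data. Setting $X=|\vec x|^2/\tau^2$ in (2.2) gives

$$\sum_j\big(\Lambda_{j,k}+\Lambda'_{j,k}\log\tau\big)X^j=\sum_{J\le 2k}\Big(a_J^{(k)}+a'^{(k)}_J\log\big[\tau^2(1+X)\big]\Big)(1+X)^{\frac{dk}2-\Delta_\phi}\,C_J^{(\nu)}\Big(\tfrac1{\sqrt{1+X}}\Big).\tag{2.6}$$

### 2.3 What the KMS condition cannot fix

In [5] the discontinuity fixes all spins above $J_*$. The unknowns are radial functions $A_J(r)$ with $J\le J_*$, in which we include any exposed operators. Equation (2.1) is imposed where $r<1$ and $\tilde r<1$, with $\tilde r^2=(1-\tau)^2+|\vec x|^2$. Two solutions thus differ by a KMS-symmetric function

$$\delta g=\sum_{J\le J_*}\delta A_J(r)\,C_J^{(\nu)}(\xi).$$

**Proposition 1.** *The possible $\delta g$ are exactly the linear combinations of $1,|\vec x|^2,\dots,|\vec x|^{J_*}$.*

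*Proof.* Use $(r^2,\tilde r^2)$ as coordinates on the connected open set $r,\tilde r<1<r+\tilde r$. Since $2\tau=1+r^2-\tilde r^2$, at fixed $r$ the function $\delta g$ is a polynomial in $\tilde r^2$ of degree at most $J_*$. By (2.1) the same holds with $r$ and $\tilde r$ exchanged. Lagrange interpolation shows that $\delta g$ is a polynomial in both variables on every rectangle, hence on the whole set. Every sphere of radius $r<1$ meets this set in an interval of $\tau$, so the polynomial represents $\delta g$ for all $0<r<1$.

This polynomial is invariant under $\tau\to-\tau$ and $\tau\to1-\tau$. It is therefore periodic, and so independent of $\tau$. The highest spin in $|\vec x|^{2l}=r^{2l}(1-\xi^2)^l$ is $2l$, which bounds the degree. The converse is immediate. $\square$

This is a local version of an argument in Section 6.1 of [19], where spatial clustering removes solutions of bounded spin.

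The modes $1$ and $|\vec x|^2$ are the two ambiguities identified in [5]. For $d=4$ and $J_*=6$, the case studied there, two more exist:

$$(\delta A_0,\delta A_2,\delta A_4,\delta A_6)=r^4\,(10,-5,1,0),\qquad r^6\,(35,-21,7,-1).$$

They respect the required behavior at $r=0$ and the singularity at $r=1$, but they change the values $A_J(r_i)$ at intermediate radii. The KMS equation alone therefore cannot select those values. Decay at large real time does remove these modes, since they are independent of $\tau$.

## 3 Sum rules and their convergent form

### 3.1 Hypotheses

In this section $g$ is any solution of (2.1) with the following two properties.

**(H1)** The expansion (2.2) holds near $r=0$, with $|a_J^{(k)}|,|a'^{(k)}_J|\le Cr_0^{-dk}$ for some $r_0>0$, and $g_{\phi\phi}$ is holomorphic near $x=0$.

**(H2)** There is $\delta>0$, independent of $j$, such that $u_j$ continues holomorphically to

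$$-\delta\,|\mathrm{Im}\,\tau|<\mathrm{Re}\,\tau<1+\delta\,|\mathrm{Im}\,\tau|,$$

and $|u_j(\tau)|\le C_je^{-\delta|\mathrm{Im}\,\tau|}$ in this region when $|\mathrm{Im}\,\tau|\ge1$.

The Taylor coefficients of the commutator are $\chi_j(t):=i\,[u_j(it)-u_j(-it)]$. The last sum in (2.5) is even in $\tau$ and drops out, leaving

$$\chi_j(t)=t^{-2\Delta_\phi-2j}H_j(t^d),\qquad H_j(s)=\sum_kH_{j,k}\,s^k,\tag{3.1}$$

$$H_{j,k}=-2\Lambda_{j,k}\sin\frac{\pi b_{j,k}}2-\pi\Lambda'_{j,k}\cos\frac{\pi b_{j,k}}2.\tag{3.2}$$

At fixed $j$ the weights in (2.6) grow polynomially in $k$. The series for $H_j$ therefore converges for $|s|<r_0^d$.

### 3.2 Sum rules

We write $\mathrm{f.p.}\int_0$ for the constant term of $\int_\epsilon$ as $\epsilon\to0$, discarding powers and logarithms of $\epsilon$. Define

$$K_m(t):=\frac{(-1)^m}{(2m)!}\,\partial_t^{2m}\coth\pi t,\tag{3.3}$$

$$S_{j,m}:=2\sum_{k:\ b_{j,k}\in\{-2,-4,\dots\}}\Lambda_{j,k}\binom{b_{j,k}}{2m}\zeta(2m-b_{j,k})\;-\sum_{k:\ b_{j,k}=2m}\Lambda_{j,k}.\tag{3.4}$$

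Both sums are finite. They are empty when $d$ is even and $\Delta_\phi$ is not an integer.

**Proposition 2.** *Under (H1) and (H2), for all $j,m\ge0$,*

$$D_{j,m}=S_{j,m}+\mathrm{f.p.}\int_0^\infty dt\,\chi_j(t)\,K_m(t).\tag{3.5}$$

*Proof.* Consider the odd, periodic kernel

$$\mathcal K_m(\tau)=\frac{\partial_\tau^{2m}(\pi\cot\pi\tau)}{(2m)!}=\tau^{-2m-1}-2\sum_{l\ge1}\binom{-2l}{2m}\zeta(2l+2m)\,\tau^{2l-1}.$$

It satisfies $\mathcal K_m(it)=-i\pi K_m(t)$. By the KMS condition, $u_j\mathcal K_m$ is odd under $\tau\to1-\tau$, so its integral along $\mathrm{Re}\,\tau=\frac12$ vanishes.

Move the contour to the imaginary axis, passing to the right of the origin on a semicircle of radius $\epsilon$. Nothing arises at infinity, because $u_j\to0$ and $\mathcal K_m$ is bounded there. Hence

$$\frac1{i\pi}\int_{\rm semicircle}d\tau\,u_j\mathcal K_m=\int_\epsilon^\infty dt\,\chi_jK_m.$$

Insert (2.5) on the left. Terms $\tau^{a-1}$ and $\tau^{a-1}\log\tau$ with $a\ne0$ give no constant term in $\epsilon$. The term $\tau^{-1}\log\tau$ gives exactly $\log\epsilon$. The constant term is therefore the coefficient of $\tau^{-1}$ in $u_j\mathcal K_m$, which is $D_{j,m}-S_{j,m}$. $\square$

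For $m\ge1$ the kernel $K_m$ decays exponentially, while $K_0=1+2/(e^{2\pi t}-1)$. Take $2\Delta_\phi\notin\mathbb Z$ for simplicity. Integrating the series (3.1) term by term against the decaying kernels gives the divergent series of $\zeta$-values of [6,7,9]. The constant in $K_0$ contributes in addition

$$Z_j=\mathrm{f.p.}\int_0^\infty dt\,\chi_j(t).$$

By Cauchy's theorem on the upper half of the strip, $Z_j$ is the finite part of $\int_0^1u_j\,d\tau$. This is the zero-mode contribution that [9] takes from the bulk. It cannot be computed term by term, because the integral of each power is scaleless.

### 3.3 The series

Choose $\mu>0$ and change variables to $w$, defined by $s=(1-w)^{-\mu}-1$. The half-line $s\ge0$ becomes $0\le w<1$. The binomial theorem gives $H_j=\sum_NB_{j,N}w^N$ with

$$B_{j,N}=\sum_{k=0}^NH_{j,k}\sum_{l=0}^k(-1)^{k-l}\binom kl\frac{(\mu l)_N}{N!},\tag{3.6}$$

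where $(a)_N$ is the rising factorial. Only the operators $[T^k]_J$ with $k\le N$ enter $B_{j,N}$.

**Proposition 3.** *Under (H1) and (H2) there is $\mu_0>0$, independent of $j$ and $m$, such that for $0<\mu<\mu_0$*

$$\boxed{\;D_{j,m}=S_{j,m}+\sum_{N=0}^\infty B_{j,N}\;\mathrm{f.p.}\!\int_0^\infty\frac{dt\;K_m(t)}{t^{2\Delta_\phi+2j}}\Big[1-(1+t^d)^{-1/\mu}\Big]^N\;}\tag{3.7}$$

*The series converges absolutely. Its remainder after $N$ terms is $O\big(\exp(-cN^{\mu/(\mu+d)})\big)$ for some $c>0$.*

*Proof.* By (H1) and (H2), $H_j$ is holomorphic on the union $\mathcal U$ of a disc around $s=0$ and a sector around $s>0$. We can choose $\mathcal U$ independent of $j$, with $|H_j(s)|\le C_je^{-c|s|^{1/d}}$ on $\mathcal U$.

Let $\mathcal W$ be the set $0<|1-w|\le3$, $|\arg(1-w)|\le3\pi/4$. On it, $|1+s|\ge3^{-\mu}$ and $|\arg(1+s)|\le3\pi\mu/4$. For small $\mu$, the image of $\mathcal W$ therefore lies in $\mathcal U$. Since $H_j\to0$ as $w\to1$, we may compute $B_{j,N}$ by Cauchy's formula on $\partial\mathcal W$.

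On the arc $|1-w|=3$ we have $|w|\ge2$. On the two segments $w=1-\varrho e^{\pm3\pi i/4}$ we have $|w|\ge1+\varrho/\sqrt2$. Thus

$$|B_{j,N}|\le C\,2^{-N}+C\int_0^3d\varrho\;e^{-cN\varrho-c\varrho^{-\mu/d}}\le C'\exp\big(-c'N^{\mu/(\mu+d)}\big).$$

The last step follows by splitting the integral at $\varrho=N^{-d/(\mu+d)}$.

Fix $N_0$ with $dN_0>2\Delta_\phi+2j+2m$. For $N\ge N_0$ the integrand in (3.7) is dominated by the absolute value of the one with $N=N_0$. That function is integrable at $t=0$, and at infinity because $2\Delta_\phi>1$. We may therefore integrate term by term in (3.5), and the remainder bound follows. $\square$

The weights in (3.7) depend only on $d$, $\Delta_\phi$ and $\mu$. The sum is independent of $\mu$ for $\mu<\mu_0$, so taking $\mu\to0$ after summing gives a prescription with no free parameter.

## 4 Solvable tests

### 4.1 Generalized free fields

Here $g_T=r^{-2\Delta_\phi}$. The proof of Proposition 2 used the decay in (H2) only through $u_j\to0$ in the strip, which holds for the image sum. The functional equation of $\zeta$ and integration by parts give

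$$-2\sin\frac{\pi b}2\;\mathrm{f.p.}\!\int_0^\infty dt\,t^bK_m(t)=2\binom b{2m}\zeta(2m-b),\qquad b<-1,\quad b\notin2\mathbb Z.$$

For non-integer $\Delta_\phi$, (3.5) then yields

$$D_{j,m}=2\binom{-\Delta_\phi}j\binom{-2\Delta_\phi-2j}{2m}\zeta(2\Delta_\phi+2j+2m).$$

These are the Taylor coefficients of $\sum_{l\ne0}[(\tau+l)^2+|\vec x|^2]^{-\Delta_\phi}$, including $a_{0,0}=2\zeta(2\Delta_\phi)$. For integer $\Delta_\phi$ we have $\chi_j=0$, and $S_{j,m}$ gives the same values.

### 4.2 The planar BTZ black hole

Proposition 2 concerns only the functions $u_j$, so it also applies in $d=2$. Take non-integer $\Delta_\phi$ and

$$g=\pi^{2\Delta_\phi}\big(\sin^2\pi\tau+\sinh^2\pi|\vec x|\big)^{-\Delta_\phi}.$$

This correlator has an infinite energy-momentum sector and no double-twist terms.

Each $\chi_j$ is a finite combination of powers $(\sinh\pi t)^{-2\Delta_\phi-2l}$. Each $K_m$ is $\cosh\pi t$ times an odd polynomial in $1/\sinh\pi t$. Hence $\int_\epsilon^\infty\chi_jK_m\,dt$ is a combination of powers $(\sinh\pi\epsilon)^{-2\Delta_\phi-2l}$, which have no constant term. The sum rule correctly gives $D_{j,m}=0$.

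The zero-mode term is needed for this cancellation. For $2\Delta_\phi\notin\mathbb Z$ it equals $Z_0=\pi^{2\Delta_\phi-1/2}\,\Gamma(\frac12-\Delta_\phi)/\Gamma(1-\Delta_\phi)\neq0$.

## 5 Holographic CFTs: setup and main theorem

### 5.1 Geometries

Consider a minimally coupled scalar $\Phi$ with squared mass $\Delta_\phi(\Delta_\phi-d)$ on

$$ds^2=\frac1{\rho^2}\Big(f(\rho)\,d\tau^2+\frac{d\rho^2}{h(\rho)}+d\vec x^{\,2}\Big),\qquad0<\rho\le\rho_h.\tag{5.1}$$

We assume no field equations, so higher-derivative theories of gravity are allowed. We require two conditions.

**(A1) Analyticity.** The functions $f,h$ are real-analytic on $[0,\rho_h]$ and positive on $[0,\rho_h)$. Near $\rho=0$ they are power series in $\rho^d$ with constant term $1$. At $\rho_h$ they have simple zeros, with $f'h'=(4\pi)^2$.

**(A2) Stability.** The $x$-independent solution $\Phi_0=\rho^{\Delta_\phi}(1+O(\rho^d))$ is positive on $(0,\rho_h)$ and unbounded at the horizon.

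Both hold in Einstein gravity, where $f=h=1-(\rho/\rho_h)^d$. With $\vartheta=\rho\,\partial_\rho$, the equation for $\Phi_0$ is

$$(\vartheta-\Delta_\phi)(\vartheta+\Delta_\phi-d)\Phi_0=(\rho/\rho_h)^d\,\vartheta^2\Phi_0,$$

and its solution is

$$\Phi_0=\rho^{\Delta_\phi}\,{}_2F_1\Big(\tfrac{\Delta_\phi}d,\tfrac{\Delta_\phi}d;\tfrac{2\Delta_\phi}d;(\rho/\rho_h)^d\Big).$$

This series has positive coefficients and diverges logarithmically at the horizon.

### 5.2 The correlator

Set $y=\int_0^\rho d\rho/\sqrt{fh}$ and $\lambda=\Delta_\phi-d/2>-1$. For $\Phi=e^{ip\tau+i\vec q\cdot\vec x}\rho^{(d-1)/2}\psi(y)$ the wave equation becomes

$$\psi''=(p^2+fq^2+V)\,\psi,\qquad V=\frac{\Delta_\phi(\Delta_\phi-d)f}{\rho^2}+\rho^{\frac{d-1}2}\,\partial_y^2\,\rho^{-\frac{d-1}2}.\tag{5.2}$$

Let $\psi_+=y^{1/2+\lambda}(1+O(y^2))$ be the Frobenius solution at the boundary. Let $\psi_h=e^{-py}(1+O(e^{-4\pi y}))$ be the Frobenius solution at the horizon. It is holomorphic in $(p,q)$ away from $p=-2\pi,-4\pi,\dots$. With the Wronskian $W=\psi_h\psi_+'-\psi_h'\psi_+$, define

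$$M(y)=\mathcal N\,\frac{\psi_h(y)}{W\,\psi_+(y)},\qquad\mathcal N=\frac{2\pi^{d/2}\,\Gamma(1+\lambda)}{\Gamma(\Delta_\phi)}.\tag{5.3}$$

Then $M'=-\mathcal N\psi_+^{-2}$. The momentum-space correlator is the constant term of $M$ at the boundary. For any small $y_*>0$ it equals

$$G(p,q)=M(y_*)+\mathcal N\;\mathrm{f.p.}\!\int_0^{y_*}\frac{dy}{\psi_+^2}.\tag{5.4}$$

This is the usual ratio of response to source, up to contact terms. The constant $\mathcal N$ normalizes the pure AdS correlator to $r^{-2\Delta_\phi}$. Finally,

$$g(x)=\sum_{n\in\mathbb Z}\int\frac{d^{d-1}q}{(2\pi)^{d-1}}\,e^{2\pi in\tau+i\vec q\cdot\vec x}\,G(2\pi|n|,|\vec q|).\tag{5.5}$$

### 5.3 Results

Assume $d\ge3$, $\Delta_\phi>(d-2)/2$, (A1) and (A2).

**Theorem 1.** *The correlator (5.5) is real-analytic at separated points and satisfies (H1).*

**Theorem 2.** *The correlator (5.5) satisfies (H2).*

The proofs are in Appendices B and C and use the estimates of Appendix A. The correlator (5.5) obeys (2.1) by construction, so Proposition 3 applies and gives the main result.

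**Theorem 3.** *For all sufficiently small $\mu>0$, every double-twist coefficient $a_{n,J}$ of the holographic correlator is given by (2.4) and (3.7). The energy-momentum data with $k\le N$ determine it up to an error $O\big(\exp(-cN^{\mu/(\mu+d)})\big)$.*

By real-analyticity, the energy-momentum data then fix the correlator at all separated points, and with it the tail functions of [5].

One expects an analytic geometry to be encoded in its near-boundary expansion. Theorem 3 says more: the resulting map between the two sectors of the OPE is linear, explicit, and the same for every geometry.

## 6 Holographic CFTs: two applications

### 6.1 The case $d=4$, $\Delta_\phi=3/2$

This is the example of [5]. Using $C_J^{(1)}(1)=J+1$ and $C_J^{(1)\prime}(1)=J(J+1)(J+2)/3$ in (2.6), we find

$$H_0(s)=-2\sum_{k,J}(J+1)\,a_J^{(k)}s^k,\qquad H_1(s)=\sum_{k,J}(J+1)\Big(4k-3-\tfrac{J(J+2)}3\Big)a_J^{(k)}s^k.$$

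In Einstein gravity $a_2^{(1)}=\pi^4/80$ and $a_0^{(1)}=0$ [3]. Thus $H_0=-2-\frac{3\pi^4}{40}s+\dots$ and $H_1=-3-\frac{\pi^4}{16}s+\dots$.

Since $r^2C_2^{(1)}(\xi)=3\tau^2-|\vec x|^2$, the first three sum rules read

$$\begin{aligned}a_{0,0}&=\mathrm{f.p.}\!\int_0^\infty\frac{dt}{t^3}\,H_0(t^4)\coth\pi t,\\a_{1,0}+3a_{0,2}&=-\pi^2\,\mathrm{f.p.}\!\int_0^\infty\frac{dt}{t^3}\,H_0(t^4)\,\frac{\cosh\pi t}{\sinh^3\pi t},\\a_{1,0}-a_{0,2}&=\mathrm{f.p.}\!\int_0^\infty\frac{dt}{t^5}\,H_1(t^4)\coth\pi t.\end{aligned}$$

The second line is the combination estimated in [5]. The first and third are the two quantities identified there as invisible to the KMS condition. Equation (3.7) turns each line into a convergent series.

### 6.2 The case $d=4$, $\Delta_\phi=2$

This is the lowest half-BPS dimension in $\mathcal N=4$ SYM, a case set up in [5] and left for future work. All pairs with $k\ge2$ are degenerate, and only their logarithmic coefficients enter the commutator. With $a_T=a_2^{(1)}$, (3.4) and (3.5) give

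$$a_{0,0}=\frac{\pi^4}{45}-3a_T+\int_0^\infty\frac{dt}{t^4}\,H_0(t^4)\coth\pi t,\qquad H_0(s)=-2\pi\sum_{k\ge2}\sum_J(J+1)\,a'^{(k)}_Js^k.$$

The other values of $(j,m)$ determine all the mixed coefficients $a_J^{(k)}+a_{n,J}$ from $a_T$ and the $a'^{(k)}_J$.

## 7 Outlook

Our proofs use compactness and do not give a numerical value for $\mu_0$. For Einstein gravity in $d=4$, the bouncing singularity of [17] lies at $s=-1/4$, which suggests that $H_j$ is holomorphic in a much larger domain than we have established. Finding that domain would give the best rate of convergence. We have not compared the practical efficiency of (3.7) with that of Padé–Borel resummation.

Analyticity of the metric is essential. In Appendix B the energy-momentum data depend only on an arbitrarily thin neighborhood of the boundary, so they cannot detect a smooth deformation supported in the interior. It would be interesting to derive (H2) directly in the CFT. We also leave open the case of finite spatial volume, where bulk-cone singularities are expected to obstruct the continuation in real time.

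## A Estimates for the radial equation

Throughout, $P=(|p|^2+|q|^2)^{1/2}$ and $\kappa^2=p^2+q^2$. The positive constants $c,C$ may change from line to line.

By (A1), near $y=0$ we have

$$f=F(y^d),\qquad V=(\lambda^2-\tfrac14)\,y^{-2}+y^{d-2}U(y^d),$$

with $F,U$ holomorphic and $F(0)=1$. For large $\mathrm{Re}\,y$, both $f$ and $V$ are convergent series in $e^{-4\pi y}$ without constant term, and $f\sim f_1e^{-4\pi y}$ with $f_1>0$. Hence there is a small $\gamma>0$ such that $f$ and $V$ are holomorphic for $|\arg y|\le\gamma$, $y\neq0$, where

$$c\,e^{-4\pi\mathrm{Re}\,y}\le|f|\le Ce^{-4\pi\mathrm{Re}\,y},\qquad|V|\le C|f|\,(1+|y|^{-2}).\tag{A.1}$$

Rescaling the radial coordinate gives, for small $y$,

$$\psi_+(y)=y^{1/2+\lambda}\,\Psi(y^d,yp,yq).\tag{A.2}$$

Here $\Psi(\eta,p,q)$ is the value at $y=1$ of the solution $y^{1/2+\lambda}(1+O(y^2))$ of

$$\psi''=\Big[p^2+F(\eta y^d)\,q^2+(\lambda^2-\tfrac14)\,y^{-2}+\eta\,y^{d-2}U(\eta y^d)\Big]\psi.\tag{A.3}$$

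The function $\Psi$ is holomorphic for small $\eta$ and entire in $p^2,q^2$. At $\eta=0$ it equals $\Gamma(1+\lambda)(2/\kappa)^\lambda I_\lambda(\kappa)$.

### A.1 A monotone quantity

We adapt Weyl's disc argument, in its form for complex potentials [20].

Consider a path that starts at $y=0$, follows the real axis for a length $y_0\ge0$, and may then continue in the direction $e^{-i\gamma}$. Let $\sigma$ be arclength and $v$ the unit tangent, and set $Q_0=p^2+fq^2$. We call the path *admissible* with margin $\delta_0>0$ if, for some fixed $\theta$ and at every point,

$$\bar v,\ vQ_0\in\Sigma:=\{z:|\arg z-\theta|\le\tfrac\pi2-\delta_0\},\qquad|Q_0|\ge\delta_0\big(|p|^2+|f||q|^2\big).$$

For a solution $\psi$ define $E[\psi]=\mathrm{Re}\,(e^{-i\theta}\bar\psi\psi')$.

**Lemma 1.** *Given $\delta_0$, there are $R,P_0,c>0$ such that on any admissible path, for $P\ge P_0$ and $\sigma\ge R/P$,*

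$$\frac{dE[\psi]}{d\sigma}\ge c\Big(|\psi'|^2+\big(|p|^2+|f||q|^2\big)|\psi|^2\Big)\quad\text{for every solution }\psi,\tag{A.4}$$

$$E[\psi_+]\ge c\,P^{-2\lambda}\,e^{cP\min(\sigma,1)}.\tag{A.5}$$

*The same holds for (A.3) on the path $[0,1]$, uniformly for small $\eta$.*

*Proof.* The equation gives

$$\frac d{d\sigma}(\bar\psi\psi')=\bar v\,|\psi'|^2+v\,(Q_0+V)\,|\psi|^2.$$

For $\sigma\ge R/P$, (A.1) implies $|V|\le C(P^{-2}+R^{-2})(|p|^2+|f||q|^2)$. This proves (A.4) for large $R$ and $P$.

Let $y_1$ be the point $\sigma=R/P$. Up to $y_1$ we have $Q_0=\kappa^2+o(P^2)$ as $P\to\infty$, and $|\kappa|^2\ge\delta_0P^2$. So $\bar v$ and $v\kappa^2$ lie in the sector $\Sigma$ with margin $\delta_0/2$. Choose the root $\kappa$ in that sector. Then $|\arg(v\kappa)|\le(\pi-\delta_0)/2$, and therefore $\mathrm{Re}(\kappa y_1)\ge cR$.

In the variable $Py$, the equation converges to Bessel's equation on $|Py|\le R$, uniformly in $p/P$ and $q/P$. Fix $R$ large and then take $P_0$ large. The large-argument expansion of $I_\lambda$ gives, at $y_1$,

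$$\psi_+'/\psi_+=\kappa\,(1+O(1/R)),\qquad c_RP^{-1-2\lambda}\le|\psi_+|^2\le C_RP^{-1-2\lambda}.\tag{A.6}$$

Thus $E[\psi_+]\ge cP^{-2\lambda}$ at $y_1$. By (A.4), $E$ increases along the path, and $dE/d\sigma\ge cPE$ while $\sigma\le1$. This proves (A.5). The argument for (A.3) is identical, with $f$ replaced by $F(\eta y^d)$. $\square$

Suppose in addition that $E[\psi_h]$ is nonpositive at the far end of the path, or tends to zero there. By (A.4), $E[\psi_h]\le0$ for all $\sigma\ge R/P$. Then $\psi_h$ is not proportional to $\psi_+$, so $W\ne0$. Moreover $\mathcal N/M=\psi_+^2\,(\psi_+'/\psi_+-\psi_h'/\psi_h)$ has modulus at least $E[\psi_+]$. Hence

$$|M|\le C\,P^{2\lambda}\,e^{-cP\min(\sigma,1)}\qquad(\sigma\ge R/P).\tag{A.7}$$

### A.2 The boundary region

For $\lambda>-1$ all zeros of the Bessel function $J_\lambda$ are real. Let $j_\lambda$ be the first positive one, and define

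$$\mathcal E=\big\{(p,q):\ \mathrm{Re}\,\kappa^2\ge-\tfrac12j_\lambda^2,\ \ P^2\le4(1+|\kappa|^2)\big\}.$$

**Lemma 2.** *There is $\eta_0>0$ such that $|\Psi(\eta,p,q)|^{-2}\le Ce^{-cP}$ for $|\eta|\le\eta_0$ and $(p,q)\in\mathcal E$.*

*Proof.* For large $P$ we have $Q_0=\kappa^2(1+O(\eta))$ and $|\arg\kappa^2|\le2\pi/3$. So $[0,1]$ is admissible with $\theta=\frac12\arg\kappa^2$.

On $[1-1/P,1]$ the quantity $|\psi'|^2+P^2|\psi|^2$ changes by a bounded factor, by Grönwall's inequality. Integrating (A.4) over this interval gives $E(1)\ge c|\psi'(1)|^2/P$. Together with $E\le|\psi\psi'|$ this yields $|\psi(1)|^2\ge cE(1)/P$. Now apply (A.5).

For bounded $P$, the function $\Psi(0,p,q)$ has no zero in $\mathcal E$. The bound follows by compactness after decreasing $\eta_0$. $\square$

For a small $\delta_1\in(0,1)$, the set $\mathcal E$ contains the following two families:

- all $\mathbf p=(p,\vec q)\in\mathbb C^d$ with $|\mathrm{Im}\,\mathbf p|\le\delta_1(1+|\mathrm{Re}\,\mathbf p|)$, where $q^2=\vec q\cdot\vec q$;
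- all $(p,q)$ with $|p|\le\delta_1$ and $0\le\arg q\le\pi/4$.

We fix $0<Y<\delta_1$ with $Y^d<\eta_0$, and set $y_p=Y/(1+|p|)$.

### A.3 The interior

**Lemma 3.** *There are $\alpha,p_0>0$ such that $W\ne0$ and*

$$|M(y_p)|\le C(1+P)^{2\lambda}\,e^{-c\,y_p|q|}\tag{A.8}$$

*in each of the following regions:*

*(a) $0\le\arg p\le\pi/3$ and $0\le\arg q\le\pi/4$;*

*(b) $\pi/3\le\arg p\le\pi/2+\alpha$, $p\ne0$, and $\arg q=\pi/4$;*

*(c) $|p|\le p_0$ and $\arg q=\pi/4$.*

*For real $p,q\ge0$ we also have $|M(Y)|\le Ce^{-cP}$.*

*Proof.* **Paths for large $P$.** In each region we give an admissible path on which (A.7) holds.

(a) Take the real axis and $\theta=\pi/3$. The arguments of $1$, $p^2$ and $fq^2$ lie in $[0,2\pi/3]$, and $E[\psi_h]\to0$ at infinity. In particular (A.7) gives the bound on $M(Y)$ at large $P$.

(b) Fix constants $\alpha\ll\varepsilon\ll\gamma$. Let $y_0\ge0$ be the smallest number with $e^{-4\pi y_0}|q|^2\le\varepsilon|p|^2$, and let the path turn at $y_0$. On the real leg, $fq^2$ is positive imaginary and $f|q|^2\ge c\varepsilon|p|^2$. Hence

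$$\mathrm{Im}\,Q_0\ge f|q|^2-2\alpha|p|^2\ge c\,\varepsilon\,\big(|p|^2+f|q|^2\big).$$

On the second leg, $|fq^2|\le C\varepsilon|p|^2$ by (A.1). So $Q_0=p^2(1+O(\varepsilon))$ and

$$\arg(vQ_0)=2\arg p-\gamma+O(\varepsilon)\in[0,\pi-\gamma/2].$$

Since $\arg\bar v\in\{0,\gamma\}$, the path is admissible with $\Sigma=\{0\le\arg z\le\pi-c\varepsilon\}$. On the second leg $\mathrm{Re}(pv)>0$, so $E[\psi_h]\to0$.

(c) Define $y_0$ by $e^{-4\pi y_0}|q|^2=1$ and end the path there. On $[0,y_0]$ we have $f|q|^2\ge c$, so for small $p_0$ the path is admissible with $\theta=\pi/4$. At $y=y_0+y'$ with $y'\ge0$,

$$fq^2+V=\big(if_1+O(|q|^{-2})\big)\,e^{-4\pi y'}.$$

By the Volterra equation for $\psi_h$, the data $e^{py_0}(\psi_h,\psi_h')$ at $y_0$ converge as $|q|\to\infty$, uniformly for small $p$. In the limiting problem at $p=0$,

$$E[\psi_h]\big|_{y'=0}=-\frac1{\sqrt2}\int_0^\infty dy'\,\big(|\psi_h'|^2+f_1e^{-4\pi y'}|\psi_h|^2\big)<0.$$

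By continuity, $E[\psi_h]<0$ at $y_0$ for small $p_0$ and large $|q|$.

**The bound for large $P$.** Let $K$ be a large constant. If $|q|\ge K(1+|p|)$, then $y_p\ge R/P$ and $y_p$ lies on the real leg. In this case (A.7) gives (A.8).

Otherwise $Py_p$ is bounded above and below, and it suffices to show $M(y_p)=O(P^{2\lambda})$. Consider the solution $\varphi=\psi_+M$, with $\varphi'=\psi_+'M-\mathcal N/\psi_+$. By (A.6) and (A.7), $\varphi=O(P^{\lambda-1/2})$ and $\varphi'=O(P^{\lambda+1/2})$ at $y_1$. In the variable $Py$, the point $y_p$ lies a bounded distance from $y_1$, and the equation has bounded coefficients between them. So $\varphi(y_p)=O(P^{\lambda-1/2})$. Lemma 2 gives $|\psi_+(y_p)|\ge c\,y_p^{1/2+\lambda}$, and the claim follows.

**Bounded $P$.** We show that $W\ne0$ whenever $0\le\arg p\le\pi/2$ and $0\le\arg q\le\pi/4$, including $p=0$ and $q=0$. Let $\psi_0$ be $\psi_+$ at $p=q=0$. By (A2) it is positive and grows linearly at infinity.

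Suppose $W=0$. Then $\psi_h/\psi_0=\mathrm{const}\cdot(1+O(y^2))$ at the boundary. Integration by parts, with no contribution from $y=0$ because $\lambda>-1$, gives

$$\bar\psi_h\psi_h'-|\psi_h|^2\frac{\psi_0'}{\psi_0}=\int_0^ydy'\,\Big(\psi_0^2\,\big|(\psi_h/\psi_0)'\big|^2+p^2|\psi_h|^2+q^2f|\psi_h|^2\Big).$$

If $\mathrm{Re}\,p>0$ or $p=0$, the left side tends to zero as $y\to\infty$. The three terms on the right lie in a sector of opening less than $\pi$, so each vanishes. This forces $p=q=0$ and $\psi_h\propto\psi_0$, which is impossible because $\psi_h$ is bounded.

If $p=i\omega$ with $\omega>0$, the imaginary part of the left side tends to $-\omega$. The imaginary part of the right side is nonnegative, again a contradiction.

By compactness we can now decrease $\alpha$ and $p_0$ so that $W$ is bounded away from zero on the bounded parts of (a)–(c). Lemma 2 bounds $1/\psi_+$, and the remaining estimates follow. $\square$

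## B Convergence of the energy-momentum sector

This appendix proves Theorem 1. The idea is to write $g$ as a superposition of analytic kernels, one for each radial scale $y$.

### B.1 Decomposition into scales

Define

$$\mathcal R(\eta,x)=\mathcal N\int\frac{d^d\mathbf p}{(2\pi)^d}\,e^{i\mathbf p\cdot x}\,\Psi(\eta,p,q)^{-2}.$$

By Lemma 2 we may shift $\mathbf p\to\mathbf p+i\delta_1\sqrt{1+\mathbf p^2}\;\mathbf n$, where $\mathbf n$ is the unit vector along $\mathrm{Re}\,x$. The integrand is then bounded by

$$C\exp\Big(-c|\mathbf p|-\delta_1\sqrt{1+\mathbf p^2}\,|\mathrm{Re}\,x|+|\mathbf p|\,|\mathrm{Im}\,x|\Big).$$

Hence, for some $c_1>0$, $\mathcal R$ is holomorphic and satisfies

$$|\mathcal R(\eta,x)|\le Ce^{-c|x|}\qquad\text{for }|\eta|\le\eta_0,\quad|\mathrm{Im}\,x|\le2c_1(1+|\mathrm{Re}\,x|).\tag{B.1}$$

Next take real $p,q$ and $y\le Y$. Subtract from $\Psi(y^d,yp,yq)^{-2}$ its Taylor polynomial in $y$ of degree $n-1$. The coefficients are polynomials in $p^2$ and $q^2$. The remainder is $O(y^n(1+P)^n)$: this follows from holomorphy when $y(1+P)$ is small, and from Lemma 2 otherwise.

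For $n$ large, the last term of (5.4) is thus a polynomial in $p^2,q^2$ plus $O(y_*(1+P)^n)$. In particular $G$ is polynomially bounded. Polynomials are contact terms, so at separated points $g$ is the limit, as $y_*\to0$, of the Fourier transform (5.5) of $M(y_*)$.

Write $M(y_*)=M(Y)+\mathcal N\int_{y_*}^Ydy\,\psi_+^{-2}$. Using (A.2) and Poisson summation,

$$g(x)=g_Y(x)+\sum_{l\in\mathbb Z}\int_0^Y\frac{dy}{y^{1+2\Delta_\phi}}\;\mathcal R\Big(y^d,\frac{x+l\hat\tau}y\Big).\tag{B.2}$$

Here $\hat\tau$ is the unit vector along the circle, and $g_Y$ is the Fourier transform of $M(Y)$. By (B.1), the limit $y_*\to0$ is locally uniform at separated points, together with all derivatives.

By Lemma 3, $g_Y$ is holomorphic in a tube around real $x$. By (B.1), the sum in (B.2) is real-analytic at separated points, and its terms with $l\ne0$ add up to a function holomorphic near $x=0$.

### B.2 The singular term

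It remains to expand the term $l=0$. Write $\mathcal R=\sum_k\eta^k\mathcal R_k(x)$, and let $\mathcal R_{k,m}$ be the part of the Taylor series of $\mathcal R_k$ of degree $2m$. Cauchy's estimates give

$$|\mathcal R_k(x)|\le C\eta_0^{-k}e^{-c|x|},\qquad|\mathcal R_{k,m}(x)|\le C\eta_0^{-k}\Big(\frac{|x|}{2c_1}\Big)^{2m}.$$

For $r<c_1Y$, split the $y$-integral at $r/c_1$ and use the Taylor series above that point. The contribution of $\mathcal R_k$ is

$$\int_0^{r/c_1}dy\;y^{dk-2\Delta_\phi-1}\,\mathcal R_k(x/y)+\sum_m\mathcal R_{k,m}(x)\,\frac{Y^b-(r/c_1)^b}b,\qquad b=dk-2\Delta_\phi-2m.\tag{B.3}$$

When $b=0$ the fraction means $\log(c_1Y/r)$. The nonzero values of $|b|$ are bounded below, since $b\in\mathbb Z-2\Delta_\phi$.

The terms containing $Y^b$ are bounded by $C(Y^d/\eta_0)^k(|x|/2c_1Y)^{2m}$. Their sum over $k$ and $m$ is holomorphic near $x=0$.

The rest of (B.3) is homogeneous of degree $dk-2\Delta_\phi$, apart from a term $-\mathcal R_{k,m}(x)\log r$ when $b=0$. Both the homogeneous part and the coefficient of the logarithm are bounded on the unit sphere by $C(\eta_0c_1^d)^{-k}$.

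To find the spins, write $p^2+Fq^2=\kappa^2+(F-1)q^2$ in (A.3), with $F-1=O(\eta)$. The coefficient of $\eta^k$ in $\Psi^{-2}$ is then a polynomial of degree at most $k$ in $q^2$, with coefficients that depend only on $\kappa^2$. It contains only even spins $J\le2k$. The Fourier transform commutes with rotations, so the same holds for $\mathcal R_k$ and for each part of (B.3).

Projection onto Gegenbauer polynomials costs a factor polynomial in $k$. This gives the series $g_T$ of (2.2), with the bound required in (H1). The logarithms multiply polynomials, so they occur only for degenerate pairs.

Finally, move the non-logarithmic degenerate blocks into the holomorphic remainder. They are polynomials with geometrically bounded coefficients, so holomorphy near $x=0$ is preserved. The remainder is even in $\tau$ and invariant under spatial rotations. It is therefore a power series in $\tau^2$ and $|\vec x|^2$, which is $g_{\phi\phi}$. $\square$

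## C Analyticity and decay in real time

This appendix proves Theorem 2.

### C.1 Continuation in frequency

After the angular integration, extracting the coefficient of $|\vec x|^{2j}$ amounts to integrating against $dm_j=n_j\,q^{d-2+2j}dq$, where $n_j$ is a real constant. Define

$$\ell_j(\eta,p)=\mathcal N\int_0^\infty dm_j\,\Psi(\eta,p,q)^{-2}.$$

By Lemma 2, $\ell_j$ is even in $p$, bounded for real $p$, and holomorphic for $|\eta|<\eta_0$, $|p|<\delta_1$. For $p\ge0$ set

$$L_j(p)=\int_0^\infty dm_j\,M(y_*)+\mathrm{f.p.}\!\int_0^{y_*}\frac{dy}{y^{2\Delta_\phi+2j}}\;\ell_j(y^d,yp).\tag{C.1}$$

By (A.2) and $M'=-\mathcal N\psi_+^{-2}$, this is independent of $y_*\le Y$.

As in Section B.1, the second term is a polynomial in $p^2$ plus $O(y_*(1+p)^{n})$ for some $n$. The limit $y_*\to0$ in (B.2) commutes with derivatives. Therefore, as distributions on $0<\tau<1$,

$$u_j(\tau)=\sum_{n\in\mathbb Z}L_j(2\pi|n|)\,e^{2\pi in\tau}.\tag{C.2}$$

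Now take $y_*\le y_p$. By Lemmas 2 and 3(a), the $q$-integrals in (C.1) can be rotated to $\arg q=\pi/4$. By Lemmas 2 and 3, the rotated expression converges locally uniformly for $0\le\arg p\le\pi/2+\alpha$ and for $|p|\le p_0$. It is still independent of $y_*$, so we may hold $y_*$ locally constant, and it is holomorphic in $p$.

Choosing $y_*=y_p$ shows that it grows at most polynomially. For the first term this follows from (A.8). For the second, integrating the Taylor series of $\ell_j$ gives the bound $Cy_p^{1-2\Delta_\phi-2j}(1+|\log y_p|)$.

Since $L_j$ is real for $p>0$, Schwarz reflection extends it to a polynomially bounded holomorphic function on

$$\{|\arg p|<\pi/2+\alpha\}\cup\{|p|<p_0\}.\tag{C.3}$$

This domain does not depend on $j$.

### C.2 Continuation in time

The function $\cos[p(\tau-\frac12)]/\sin(p/2)$ has residue $2\cos2\pi n\tau$ at $p=2\pi n$. For $0<\tau<1$ it decays exponentially in $|\mathrm{Im}\,p|$.

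Multiply it by $L_j(p)e^{-\epsilon p}$ and integrate around the right half-plane, with a principal value at $p=0$. The half residue at the origin supplies the zero Matsubara mode. The Abel sums of (C.2) converge to $u_j$ on $(0,1)$, because $u_j$ is smooth there. Letting $\epsilon\to0$ we obtain

$$u_j(\tau)=\frac1{4\pi i}\int_{-\infty}^\infty d\omega\;\frac{L_j(-i\omega)-L_j(i\omega)}{\sinh(\omega/2)}\;e^{-\omega(\tau-1/2)}.\tag{C.4}$$

The fraction is regular at $\omega=0$. By (C.3) it is holomorphic for $|\mathrm{Im}\,\omega|\le2\delta(1+|\mathrm{Re}\,\omega|)$, with $\delta>0$ small and independent of $j$. In that region it is bounded by a polynomial times $e^{-|\mathrm{Re}\,\omega|/2}$. In particular (C.4) is holomorphic in the strip $0<\mathrm{Re}\,\tau<1$.

For $t=\mathrm{Im}\,\tau>0$, move the contour to $\omega=\omega'-2i\delta(1+|\omega'|)$ with $\omega'$ real. The integrand is then bounded by a polynomial in $\omega'$ times

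$$\exp\Big(|\omega'|\;\mathrm{dist}\big(\mathrm{Re}\,\tau,[0,1]\big)-2\delta\,t\,(1+|\omega'|)\Big).$$

The integral is therefore holomorphic wherever $\mathrm{dist}(\mathrm{Re}\,\tau,[0,1])<\delta t$, and it is $O(e^{-2\delta t})$ there for $t\ge1$. The case $t<0$ follows by complex conjugation. This is (H2). $\square$
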